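\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quasi-ergodicity of the Klein-Gordon lattice]{Macroscopic quasi-ergodicity of the Klein-Gordon lattice in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
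We consider the periodic Klein-Gordon lattice in any dimension, with anharmonic potential of degree $2\ell+2\ge 6$, at a small specific energy $\epsilon$ which does not depend on the number of sites. For any given accuracy and all small $\epsilon$, we construct a single orbit which visits every macroscopic state of the energy surface within a time of order $\epsilon^{-\ell}$. The order of the visits can be prescribed. The orbit can start with nearly all the energy in one long wave, pass through thermal equilibrium, and then collect the energy around any other wave vector. The proof uses auxiliary waves of small energy, which are part of the initial datum, to steer the six-wave resonances of the lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the exchange of energy among the normal modes of a Klein-Gordon (KG) lattice in the thermodynamic limit, where the specific energy is small but stays fixed as the number of sites grows. We prove that the exchange can be nearly complete, and that at the macroscopic level its only constraint is the conservation of energy.

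The quasi-ergodic hypothesis asks for an orbit which passes near every state of given energy. Fermi argued in its favour in 1923 \cite{Fer}. Thirty years later, the experiment of Fermi, Pasta and Ulam (FPU) \cite{FPU} found that energy placed in a long wave of an anharmonic chain remains in a few modes. Rigorous results on this confinement require a specific energy which vanishes as the lattice grows \cite{BP06,GP,BP26}. The results which survive the thermodynamic limit mostly concern data in thermal equilibrium, as in \cite{CM}. We refer to \cite{BCM} for a recent survey, and to \cite{GLM,VW} for the kinetic approach, which deals with random data.

Less is known about instability. Orbits which move energy along a prescribed sequence of sites exist in lattices of weakly coupled pendula \cite{KLS,GG}, where hyperbolicity is present before the coupling is switched on. A lattice near its elliptic equilibrium is instead a priori stable. The closest work to ours, and our starting point, is Pasquali's energy cascade theorem for the KG lattice \cite{Pas}. It treats dimensions $d\le3$, side $2N+1$, and specific energy $\epsilon\sim N^{-2\alpha}$ with $\alpha$ in a subinterval of $(1/(2\ell),1/\ell)$. Using a theorem of Kuksin \cite{Kuk}, it obtains growth of a high Sobolev norm for single-mode data, carried by wave numbers which still tend to zero as $N\to\infty$. It is pointed out in \cite{Pas} that this does not reach the thermodynamic limit, and that it is weaker than equipartition.

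Here we work with any $d\ge1$, any $\ell\ge2$, and all $N\ge C\epsilon^{-\ell}$. The macrostate of a configuration is the collection of the spatial averages of all local observables. We show that any finite sequence of macrostates is followed, to any given accuracy, by a true orbit once $\epsilon$ is small. For finite sums of plane waves with distinct group velocities the same holds in the energy norm. We know of no earlier result of this kind for an anharmonic lattice.

The proof goes as follows. On the time scale $\epsilon^{-\ell}$ the lattice is described by a resonant system for the envelopes of plane waves. We regard each six-wave resonance as a reversible reaction, and show that finitely many reactions lead from any distribution of the energy almost to any other. If the phases of the waves could be changed at will, we could run these reactions at chosen rates and suppress all the others. The main point is that such changes of phase can be written into the initial datum, at an arbitrarily small cost in energy. We add waves which exchange no energy with the rest and which focus at prescribed times. Each focus acts as a short pulse of potential, and a sequence of pulses distinguishes the other waves by their group velocities.

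Several tools are borrowed. The averaging theorem is a lattice version of geometric optics in the Wiener algebra \cite{JMR,CDS}; see also \cite{Gia}. The transfer of energy through a designed finite set of resonant modes goes back to \cite{CKSTT}. The selection of terms of a Hamiltonian by rapid pulses comes from magnetic resonance \cite{HW}, and we implement it by the relaxation method of control theory \cite{AS}. Appendix \ref{appA} contains a six-wave variant of the classification of collisional invariants in \cite{Spo}. The new ingredients are the generation of the controls by the solution itself (Proposition \ref{aux} and Lemma \ref{kick}), the isolation of a resonance in Step 2 of Section \ref{secdyn}, and the network of reactions of Lemma \ref{net}.

We add some comments on the scope of the result.
\begin{enumerate}
\item[i.] The threshold for $\epsilon$ depends on the accuracy and not on $N$. We do not estimate it, and we do not claim that the error tends to zero at fixed $\epsilon$.
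\item[ii.] As in Arnold diffusion, the orbits are special. Nothing is claimed about typical data. In contrast with \cite{Pas}, our data are small perturbations of a single mode, and no odd symmetry is imposed.
\item[iii.] The orbits are almost dense among macrostates. We do not prove density in phase space.
\item[iv.] The $\phi^4$ model, $\ell=1$, is not covered. We need $\ell\ge2$ twice: the resonances which change the number of phonons involve at least six waves, and focusing is useful only if the potential created by a wave is superlinear in its intensity.
\end{enumerate}

Section \ref{secset} describes the model and the result. In Section \ref{secav} we derive the resonant system and introduce the auxiliary waves. Section \ref{secdyn} constructs the required solutions of the resonant system, and Section \ref{secapp} carries them over to the lattice. The main theorems are stated and proved in Section \ref{secmain}. Two lemmas are proved in the appendices.

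\emph{Notation.} $\T=\R/2\pi\Z$ carries the normalized Lebesgue measure. We write $a^{+}=a$ and $a^{-}=\bar a$, and $\one_k$ is the indicator function of the point $k$.

\section{Setting and informal statement of the Main Result}\label{secset}

Fix integers $d\ge1$, $\ell\ge2$ and a number $\beta>0$. Let $\Z^d_N=\{-N,\dots,N\}^d$ with periodic boundary conditions, and put $N_d=(2N+1)^d$ and $h=2/(2N+1)$. With $\Delta$ the discrete Laplacian, the KG lattice is
\[
\ddot Q_j=(\Delta Q)_j-Q_j-\beta Q_j^{2\ell+1},\qquad j\in\Z^d_N .
\]
At total energy $\epsilon N_d$ we set $z=(q,p)=\epsilon^{-1/2}(Q,\dot Q)$ and $\eta=\beta\epsilon^\ell$. Then
\begin{equation}\label{KG}
\dot q=p,\qquad \dot p=-\Omega^2q-\eta\,q^{2\ell+1},
\end{equation}
where $\Omega=(1-\Delta)^{1/2}$ has the real-analytic symbol
\[
\omega_k=\omega(k)=\Big(1+\sum_{r=1}^d(2-2\cos k_r)\Big)^{1/2},\qquad k\in\T^d .
\]
Note that $|\nabla\omega|\le1$, and that the Hessian of $\omega$ at $0$ is the identity. With $e_1,\dots,e_d$ the canonical basis, the harmonic energy density and the energy surface are
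\[
\mathsf e_j(z)=\frac12\Big(p_j^2+q_j^2+\sum_{r=1}^d(q_{j+e_r}-q_j)^2\Big),\qquad
\Sigma_{N,\epsilon}=\Big\{z:\sum_j\Big(\mathsf e_j(z)+\frac{\eta\,q_j^{2\ell+2}}{2\ell+2}\Big)=N_d\Big\}.
\]
For a box $\Lambda$ we put $\|z\|_\Lambda^2=|\Lambda|^{-1}\sum_{j\in\Lambda}|z_j|^2$, and we write $\|z\|_N$ if $\Lambda=\Z^d_N$. The quantity $\|z\|_N^2$ is equivalent to the mean of $\mathsf e_j(z)$, uniformly in $N$.

The \emph{energy spectrum} $\cE_z$ is the measure on $\T^d$ which gives to each mode $k\in\pi h\Z^d_N$ the mass $(|\hat p_k|^2+\omega_k^2|\hat q_k|^2)/(2N_d)$, the Fourier transform being unitary. We compare measures on $\T^d$ in the norm
\[
\|\cE\|_*=\sup\Big\{\int f\di\cE:\ |f|\le1,\ \operatorname{Lip}f\le1\Big\}.
\]

\begin{definition}
The \emph{macrostate} $\mu_z$ of $z$ is the uniform probability measure on the $N_d$ translates of its periodic extension to $\Z^d$. We denote by $\cM$ the set of all translation-invariant probability measures $\mu$ on $(\R^2)^{\Z^d}$ with $\int\mathsf e_0\di\mu\le1$.
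\end{definition}

The set $\cM$ is weakly compact, and it contains the macrostate of every point of $\Sigma_{N,\epsilon}$. Fix positive weights $c_j$ of sum one, and let $D$ be the Kantorovich distance associated with the metric $\sum_jc_j\min(1,|z_j-z_j'|)$. It induces the weak topology, and
\begin{equation}\label{comp}
D(\mu_z,\mu_{z'})\le\|z-z'\|_N,\qquad
\|\cE_z-\cE_{z'}\|_*\le C_d\|z-z'\|_N(\|z\|_N+\|z'\|_N).
\end{equation}

\begin{theorem}[informal statement]
Let $\delta>0$. If $\epsilon$ is small enough, then for every $N\ge C\epsilon^{-\ell}$ there is an orbit on $\Sigma_{N,\epsilon}$ whose macrostate comes within $\delta$ of every element of $\cM$ before the time $C\epsilon^{-\ell}$. The orbit can be chosen to start within $\delta$, in the energy norm, of a travelling wave with wave vector $\pi h(1,\dots,1)$.
\end{theorem}

The precise statements are Theorems \ref{main}, \ref{cascade} and \ref{strong}.

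\begin{remark}\label{gibbs}
The set $\cM$ contains the Gibbs state of the harmonic lattice, in which $q$ and $p$ are independent centred Gaussian fields with covariances $\Omega^{-2}$ and $1$. This state describes thermal equilibrium to leading order in $\epsilon$, and its spectrum is flat. So the orbit reaches equipartition together with all the local statistics of equilibrium.
\end{remark}

\begin{remark}
For small $\epsilon$, any given continuous function on $\cM$ runs through almost its whole range along one orbit. Hence no non-constant continuous function of the macrostate is approximately conserved on the energy surface. This is consistent with the conservation of specific entropy \cite{PR}, which is not weakly continuous.
\end{remark}

\section{Averaging}\label{secav}

In this section \eqref{KG} is posed on the whole of $\Z^d$.

\subsection{Functional Setting}

Let $\cX$ be the Banach space of families $A=(A_k)_{k\in\T^d}$ of functions $A_k\in C(\T,\C)$ such that $\|A\|=\sum_k\sup_x|A_k(x)|$ is finite. We also use the smaller norm $|A|_2=(\sum_k\|A_k\|_{L^2}^2)^{1/2}$. For a finite set $S\subset\T^d$ we identify $\C^S$ with the constant families supported in $S$. Put
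\[
[A]^n_k=\sum A_{k_1}^{\sigma_1}\cdots A_{k_n}^{\sigma_n},
\]
where the sum runs over all $k_r\in\T^d$ and $\sigma_r=\pm$ with $\sum\sigma_rk_r=k$ and $\sum\sigma_r\omega_{k_r}=\omega_k$. The map $A\mapsto[A]^n$ is Lipschitz on bounded subsets of $\cX$, and $[A]^1=A$.

Given a unit vector $\nu\in\R^d$, let $v_k=\nu\cdot\nabla\omega(k)$. The \emph{resonant system} is
\begin{equation}\label{res}
(\partial_\tau+v_k\partial_x)A_k=-\frac{\ii}{2\omega_k}[A]_k^{2\ell+1},\qquad x\in\T .
\end{equation}
Such systems are understood as differential equations in $\cX$ for the functions $A_k(\tau,\cdot+v_k\tau)$. The lattice configuration with envelopes $A$ is
\begin{equation}\label{zA}
z[A]_j=\Big(2\operatorname{Re}\sum_kA_k(\eta\,\nu\cdot j)e^{\ii k\cdot j},\ 2\operatorname{Im}\sum_k\omega_kA_k(\eta\,\nu\cdot j)e^{\ii k\cdot j}\Big).
\end{equation}
Every pair $(q,p)$ of real finite sums of plane waves equals $z[a]$ for some $a\in\C^S$. Its mean harmonic energy is $\mathsf e(a)=2\sum_k\omega_k^2|a_k|^2$.

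All our approximations rest on the following form of Gronwall's lemma.

\begin{lemma}\label{gron}
Let $F(\tau,\cdot)$ be a vector field on a Banach space, piecewise continuous in $\tau\in[0,T_*]$. Assume that its Lipschitz constant $L(\tau)$ on the ball of radius $R+1$ satisfies $\int_0^{T_*}L\le K$. Let $u$ be a continuous curve in the ball of radius $R$ whose \emph{defect}
\[
\gamma=\sup_\tau\Big\|u(\tau)-u(0)-\int_0^\tau F(s,u(s))\di s\Big\|
\]
is less than $e^{-K}$. Then the integral curve of $F$ starting at $u(0)$ exists on $[0,T_*]$ and stays within $e^K\gamma$ of $u$.
\end{lemma}

A piecewise $C^1$ curve in $\cX$ satisfies $\sum_k\sup_{\tau,x}|u_k|\le\|u(0)\|+\int\|\dot u\|<\infty$, and the same holds in any $\ell^1$ space. By dominated convergence, we may therefore check one monomial at a time that its defect tends to zero.

\subsection{An Averaging Theorem}

\begin{theorem}\label{av}
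Let $A$ solve \eqref{res} on $[0,T_*]$. Assume that $A(0)$ has finitely many non-zero components, all of class $C^1$. Then for small $\eta$ there is a solution $z$ of \eqref{KG} on $\Z^d\times[0,T_*/\eta]$ such that
\[
\sup_{j,t}\big|z_j(t)-z[e^{-\ii\omega t}A(\eta t)]_j\big|\longrightarrow0\qquad(\eta\to0).
\]
\end{theorem}

\begin{proof}
The system is locally well posed in the norm $\|A\|+\|\partial_xA\|$, and $\partial_xA$ solves a linear equation whose coefficients are controlled by $\|A\|$. So this norm stays finite on $[0,T_*]$. Since $C^1$ functions have summable Fourier coefficients,
\[
A_k(\tau,x)=\sum_{n\in\Z}a_{k,n}(\tau)e^{\ii n(x-v_k\tau)},\qquad a\in C^1([0,T_*],\ell^1(\T^d\times\Z)).
\]
In the variable $\psi=\frac12(q+\ii\Omega^{-1}p)$, equation \eqref{KG} reads $\dot\psi=-\ii\Omega\psi-\frac{\ii\eta}2\Omega^{-1}(\psi+\bar\psi)^{2\ell+1}$. Let $\omega_{k,n}=\omega(k+\eta n\nu)$. The series
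\[
\psi_j(t)=\sum_{k,n}c_{k,n}(\eta t)\,e^{\ii(k+\eta n\nu)\cdot j-\ii\omega_{k,n}t}
\]
is an exact solution provided that $c$ solves, in $\ell^1$,
\begin{equation}\label{ceq}
\dot c_{k,n}=-\frac{\ii}{2\omega_{k,n}}\sum e^{\ii\tau\Phi}\prod_{r=1}^{2\ell+1}c_{k_r,n_r}^{\sigma_r},\qquad
\Phi=\frac1\eta\Big(\omega_{k,n}-\sum_r\sigma_r\omega_{k_r,n_r}\Big),
\end{equation}
where the sum is restricted by $\sum\sigma_r(k_r,n_r)=(k,n)$. This vector field is Lipschitz on balls, uniformly in $\eta$ and $\tau$.

If $\omega_k=\sum\sigma_r\omega_{k_r}$, then $\Phi\to nv_k-\sum\sigma_rn_rv_{k_r}$ as $\eta\to0$. The limits of these terms form exactly the equation satisfied by $a$. For any other term $|\Phi|\to\infty$, and its integral over $[0,\tau]$ along $a$ tends to zero uniformly, by integration by parts. Thus the defect of $a$ in \eqref{ceq} tends to zero, and Lemma \ref{gron} gives a solution $c$ which converges uniformly to $a$. Finally, $q=2\operatorname{Re}\psi$, $p=2\operatorname{Im}\Omega\psi$, and $\omega_{k,n}t=\omega_kt+nv_k\eta t+o(1)$ for each $(k,n)$.
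\end{proof}

\subsection{Auxiliary waves}

Let $\Gamma$ be a countable subgroup of $\T^d$, and let $\cX_\Gamma\subset\cX$ consist of the families supported in $\Gamma$. The range of $k\mapsto v_k$ is an interval with non-empty interior $\mathcal V$. By a \emph{background} we mean a function
\[
\rho(\tau,x)=\int_{\mathcal I}f(x-c\tau,c)\di c,
\]
where $\mathcal I\subset\mathcal V$ is a compact interval and $f$ is smooth and positive on $\T\times\mathcal I$. Its mean $\bar\rho$ in $x$ does not depend on $\tau$. Consider in $\cX_\Gamma$ the system
\begin{equation}\label{red}
(\partial_\tau+v_k\partial_x)A_k=X_k(\rho,A):=-\frac{\ii}{2\omega_k}\sum_{r=0}^{\ell}b_r\rho^r[A]_k^{2\ell+1-2r},\qquad b_r=\binom{2\ell+1}{2r}(2r-1)!! .
\end{equation}

\begin{proposition}\label{aux}
Let $\rho$ be a background, and let $A$ solve \eqref{red} on $[0,T_*]$ with $A(0)\in\C^S$, $S\subset\Gamma$. For every $\delta>0$ there is a solution $A'+B$ of \eqref{res}, satisfying the assumptions of Theorem \ref{av}, such that $\|A'-A\|\le\delta$ and $|B|_2^2\le\bar\rho$ at all times.
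\end{proposition}

\begin{proof}
The family $B$ will be supported at distinct points $\kappa_1,\dots,\kappa_M\notin\Gamma$. A resonance among the waves in $\Gamma\cup\{\kappa_s\}$ is a relation
\begin{equation}\label{rel}
\lambda+\sum_sm_s\omega(\kappa_s)=\omega\Big(k+\sum_sm_s\kappa_s\Big),
\end{equation}
where $m\in\Z^M$ and $(k,\lambda)$ lies in the countable group generated by the pairs $(k',\omega_{k'})$, $k'\in\Gamma$. By analyticity, for almost every $(\kappa_s)$ the only such relations that hold are those which hold identically.

Suppose that \eqref{rel} holds identically and, say, $m_1\ne0$. Freezing $\kappa_2,\dots,\kappa_M$ gives $\lambda'+m_1\omega(\kappa)\equiv\omega(k'+m_1\kappa)$. After squaring, we see that $\lambda'\omega$ is a trigonometric polynomial. The function $\omega$ is not one, because $\omega^2$ has degree one. Hence $\lambda'=0$. Comparing minima gives $m_1=1$, and $\kappa=0$ gives $k'=0$. As the frozen variables were arbitrary, $m=(1,0,\dots,0)$, $k=0$ and $\lambda=0$.

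For generic $(\kappa_s)$, the families $A'+B$ with $A'\in\cX_\Gamma$ and $B$ supported in $\{\kappa_s\}$ therefore form an invariant subspace of \eqref{res}. Each monomial in the equation for $B_s:=B_{\kappa_s}$ is the product of $B_s$, of factors $|B_{s'}|^2$, and of a monomial in $A'$ with zero total wave vector and frequency. The sum of the latter monomials of a given degree is real. Thus $B_s$ is transported with a real potential depending on $A'$ and on the $|B_{s'}|^2$, and $\rho_s=2|B_s|^2$ is transported freely. The equation for $A'$ collects the monomials with $m=0$. It is \eqref{red} with $(2r-1)!!\,\rho^r$ replaced by
\begin{equation}\label{mom}
\int_{\T^M}\Big(\sum_s\sqrt{2\rho_s}\cos\varphi_s\Big)^{2r}\di\varphi .
\end{equation}
Conversely, given the $\rho_s$ and a solution $A'$ of this equation, we recover $B_s$ from $B_s(0)=\sqrt{\rho_s(0)/2}$ by integrating its phase along characteristics.

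Now divide $\mathcal I$ into $M$ equal intervals with centres $c_s$. Choose generic $\kappa_s$ with $|v_{\kappa_s}-c_s|\le1/M$, and set $\rho_s=|\mathcal I|M^{-1}f(x-v_{\kappa_s}\tau,c_s)$. Then $\sum\rho_s\to\rho$ uniformly as $M\to\infty$, and \eqref{mom} equals $(2r-1)!!(\sum\rho_s)^r+O(1/M)$. By Lemma \ref{gron}, the solution $A'$ with $A'(0)=A(0)$ converges uniformly to $A$. Moreover $|B|_2^2\to\bar\rho/2$.
\end{proof}

\section{Dynamics of the resonant system}\label{secdyn}

A subset of $\T^d$ is \emph{separated} if $\nabla\omega$ is injective on it. The \emph{actions} of $a\in\C^S$ are $I_k=2\omega_k|a_k|^2$, so that $\mathsf e(a)=\sum\omega_kI_k$. This section proves the following result.

\begin{proposition}\label{control}
Let $S_0$ be finite and separated, let $I^0,\dots,I^J\in[0,\infty)^{S_0}$ have the same energy $\sum\omega_kI^i_k$, and let $\delta>0$. There are $\nu$ and $T_0$ with the following property. For every $T\ge T_0$ and all $a^i\in\C^{S_0}$ with actions $I^i$, there is a solution $A$ of \eqref{res} on $[0,JT]$, satisfying the assumptions of Theorem \ref{av}, such that
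\[
|A(iT)-a^i|_2\le\delta,\qquad i=0,\dots,J.
\]
\end{proposition}

We need two lemmas. Let $\cF$ be the space of finitely supported real functions on $\T^d$, with the norm $|w|_1=\sum|w(k)|$. An integer-valued $n\in\cF$ is \emph{conservative} if $\sum n(k)k=0$ and $\sum n(k)\omega_k=0$. A \emph{reaction} is a conservative function of the form $\sum_{r=1}^6\sigma_r\one_{k_r}$ with $\sigma_r=\pm$.

\begin{lemma}\label{net}
Let $S_0$ be finite and separated, and let $w\in\cF$ be supported in $S_0$ with $\sum w(k)\omega_k=0$. For every $\delta>0$ there are a finite separated set $S\supset S_0$ and a real linear combination $R$ of reactions supported in $S$ such that $|w-R|_1\le\delta$.
\end{lemma}

The proof is in Appendix \ref{appA}. Next, fix a constant $\varrho>0$. Given real phases $\Theta=(\Theta_k(\tau,y))_{k\in\Gamma}$, we relate two elements $u,A$ of $\cX_\Gamma$ by
\begin{equation}\label{subs}
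A_k(y+v_k\tau)=e^{-\ii\Theta_k(\tau,y)}u_k(y),
\end{equation}
and we define the vector field $Y^\Theta_k(\tau,u)(y)=e^{\ii\Theta_k(\tau,y)}X_k(\varrho,A)(y+v_k\tau)$. Its Lipschitz constant on a ball is bounded independently of $\Theta$. The phases enter only through the factor
\begin{equation}\label{fac}
\exp\ii\Big(\Theta_k(\tau,y)-\sum_r\sigma_r\Theta_{k_r}\big(\tau,y+(v_k-v_{k_r})\tau\big)\Big)
\end{equation}
in front of each monomial. We call $\Theta$ a \emph{pulse phase} if
\[
\Theta_k(\tau,y)=\frac1{\omega_k}\sum_{m:\,\tau_m<\tau}\phi_m(y+v_k\tau_m)
\]
for finitely many distinct times $\tau_m\in(0,T_*)$ and smooth positive functions $\phi_m$ on $\T$. In this case $\dot u=Y^\Theta(\tau,u)$ means that $A$ solves \eqref{red} with $\rho\equiv\varrho$, except that $A_k$ is multiplied by $e^{-\ii\phi_m(x)/\omega_k}$ at time $\tau_m$.

\begin{lemma}\label{kick}
Let $\Theta$ be a pulse phase, let $u$ solve $\dot u=Y^\Theta(\tau,u)$ on $[0,T_*]$, and define $A(\tau)$ by \eqref{subs}. There is a sequence of backgrounds with $\bar\rho\to\varrho$ for which the solutions of \eqref{red} with datum $A(0)$ exist on $[0,T_*]$ and converge in $\cX$ to $A(\tau)$ at every $\tau\notin\{\tau_m\}$.
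\end{lemma}

The proof is in Appendix \ref{appB}. It is essential that $\varrho$ may be small while the pulses are large.

\begin{proof}[Proof of Proposition \ref{control}]
Put $\varrho=\delta^2/16$.

\emph{Step 1: a path of actions.} Let $\delta'=\varrho/(J+2)$. Applying Lemma \ref{net} $J$ times, we find a finite separated $S\supset S_0$ and combinations $R^i$ of reactions supported in $S$ such that $|I^i-I^0-R^i|_1\le\delta'$. We take $R^0=0$. For $k\in S$ set
\[
\tilde I^i_k=I^0_k+R^i(k)+\sum_{i'=1}^J|I^{i'}_k-I^0_k-R^{i'}(k)|+\frac{\delta'}{|S|}.
\]
Then $\tilde I^i_k>0$ and $|\tilde I^i-I^i|_1\le\varrho$. Let $I(\tau)$ be the piecewise linear path with $I(iT)=\tilde I^i$. It stays in a compact subset of $(0,\infty)^S$ which does not depend on $T$, and
\begin{equation}\label{Idot}
\dot I=\frac1T\sum_{n\in\cR}s_n(\tau)\,n .
\end{equation}
Here $\cR$ is a finite set of non-zero reactions, and the step functions $s_n$ are bounded independently of $T$. Choose $\nu$ so that $k\mapsto v_k$ is injective on $S$, and let $\Gamma$ be the group generated by $S$.

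\emph{Step 2: isolating the reactions.} For $a\in\C^S$, the family $X(\varrho,a)$ is supported in a fixed finite set $S'\supset S$. Consider the group
\[
G_0=\big\{(e^{\ii\theta(v_k)/\omega_k})_{k\in S'}:\ \theta:\R\to\R\big\}
\]
and its compact closure $G$, acting by multiplication. We give the monomial $\prod a_{k_r}^{\sigma_r}$ of $X_k$ the \emph{charge} $n'=\one_k-\sum\sigma_r\one_{k_r}$, which is conservative. Let $X^{n'}$ be the part of $X(\varrho,\cdot)$ of charge $n'$. With $g^{n'}=\prod g_k^{n'(k)}$ we have
\[
gX(\varrho,g^{-1}a)=\sum_{n'}g^{n'}X^{n'}(a).
\]

We claim that if $n'$ is a charge, $n$ is conservative and supported in $S$, and $g^{n'}=g^n$ on $G$, then $n'=n$. Indeed, $w=n'-n$ is conservative, and
\[
\sum_{k':\,v_{k'}=v}\frac{w(k')}{\omega_{k'}}=0\qquad\text{for every }v .
\]
If $w$ is supported in $S$, injectivity gives $w=0$. Otherwise its support contains exactly one point $k\notin S$, and $w(k)=1$. Then $w=\one_k-(\omega_{k'}/\omega_k)\one_{k'}$ for some $k'\in S$. Conservation of frequency gives $\omega_{k'}=\omega_k$, and conservation of wave vector then gives $k=k'$. This contradiction proves the claim.

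By injectivity, the characters $g^n$ with $n\in\cR$ are non-trivial. So if $c_n\in\C$ and $\sum|c_n|\le\frac12$, the function $P(g)=1+\sum_{n\in\cR}(c_ng^{-n}+\bar c_ng^n)$ is a probability density for the Haar measure of $G$. By the claim and the orthogonality of characters,
\begin{equation}\label{relax}
\int_GgX(\varrho,g^{-1}a)P(g)\di g=X^0(a)+\sum_{n\in\cR}\big(c_nX^n(a)+\bar c_nX^{-n}(a)\big).
\end{equation}
The right-hand side belongs to $\C^S$.

For $k\in S$ we have $X_k=-\frac{\ii}{2\omega_k}\partial H/\partial\bar a_k$, where
\[
H=\sum_{r=0}^\ell\frac{b_r\varrho^r}{2\ell+2-2r}\sum a_{k_1}^{\sigma_1}\cdots a_{k_{2\ell+2-2r}}^{\sigma_{2\ell+2-2r}},
\]
and the inner sum runs over the tuples in $S$ with zero total wave vector and frequency. Write $a_k=(I_k/2\omega_k)^{1/2}e^{-\ii\varphi_k}$ and $H=\sum_nH_n(I)e^{\ii n\cdot\varphi}$. The term of index $n$ generates $X^n$, and $H_n=H_{-n}$. Since $\ell\ge2$, the polynomial $H$ contains all the resonant monomials of degree six. All its coefficients are positive, so $H_n>0$ on $(0,\infty)^S$ for $n\in\cR$. In these variables the vector field \eqref{relax} is
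\[
\dot I=2\sum_{n\in\cR}H_n\operatorname{Im}(c_ne^{\ii n\cdot\varphi})\,n,\qquad
\dot\varphi=\nabla H_0+2\sum_{n\in\cR}\operatorname{Re}(c_ne^{\ii n\cdot\varphi})\nabla H_n .
\]
Take $I(\tau)$ from Step 1. Define $\varphi$ by $\dot\varphi=\nabla H_0(I)$, with $\varphi(0)$ equal to the angles of $a^0$ (arbitrary where $a^0_k=0$), and put
\[
c_n(\tau)=\frac{\ii\,s_n(\tau)}{2T\,H_n(I(\tau))}\,e^{-\ii n\cdot\varphi(\tau)} .
\]
By \eqref{Idot}, both equations hold. Moreover $\sum|c_n|\le\frac12$ for $T\ge T_0$, where $T_0$ does not depend on the angles of the $a^i$. We have obtained a curve $a(\tau)\in\C^S$ whose velocity lies in the closed convex hull of $\{gX(\varrho,g^{-1}a(\tau)):g\in G_0\}$. From now on $T$ and this curve are fixed.

\emph{Step 3: rapid switching.} Divide $[0,JT]$ into short intervals. On each of them, approximate $\dot a$ by a finite convex combination of the vectors $gX(\varrho,g^{-1}a)$, and use each $g$ for the corresponding fraction of the time. This gives phases
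\[
\Theta^{(1)}_k(\tau)=\theta(\tau,v_k)/\omega_k,
\]
piecewise constant in $\tau$, for which the defect of $a$ in $Y^{\Theta^{(1)}}$ is as small as we wish.

The group $G_0$ induces every rotation of the angles on $S$. We may thus modify $\theta$ on very short intervals around the times $iT$, so that $e^{-\ii\Theta^{(1)}(iT)}a(iT)$ has the angles of $a^i$, and so that $\theta=0$ near $\tau=0$. The defect remains small. Since $|\sqrt x-\sqrt y|^2\le|x-y|$, Step 1 gives
\begin{equation}\label{check}
\big|e^{-\ii\Theta^{(1)}(iT)}a(iT)-a^i\big|_2\le\delta/4 .
\end{equation}

\emph{Step 4: reduction to pulses.} The defect of $a$ involves only the finitely many phases with $k\in S'$. We change them three times. Each change affects the defect and the left-hand side of \eqref{check} as little as we wish.

First, let $\chi\in C^\infty(\T,\R)$ have mean zero and be equal to $1$ outside a short arc. Put
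\[
\Theta^{(2)}_k(\tau,y)=\theta(\tau,v_k)\,\chi(y-3\tau)/\omega_k .
\]
As $|v_k|\le1$, for fixed $y$ every argument of $\chi$ in \eqref{fac} moves with speed between $1$ and $5$. Hence \eqref{fac} is modified only on a set of times whose measure tends to zero with the length of the arc, uniformly in $y$. In \eqref{check} the functions are modified only on one arc.

Second, approximate the functions $\theta(\tau,v)\chi(y-3\tau)$, $v\in v(S')$, uniformly by step functions of $\tau$ whose values are real trigonometric polynomials in $y$ of mean zero. We take them to vanish near $\tau=0$ and to have no jump at the times $iT$.

Third, consider a jump $(\zeta_v(y))_{v\in v(S')}$ at a time $\tau_0$, and let $M$ be the number of elements of $v(S')$. For small $\gamma>0$ we look for real trigonometric polynomials $\phi_m$ such that
\[
\sum_{m=0}^{M-1}\phi_m\big(y+v(\tau_0+m\gamma)\big)=\zeta_v(y),\qquad v\in v(S').
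\]
For each of the finitely many Fourier indices $n\ne0$ which occur, this is a Vandermonde system with nodes $e^{\ii nv\gamma}$. The nodes are distinct for small $\gamma$, so there is a solution. We replace the jump by the pulses $\phi_m$ at the times $\tau_0+m\gamma$. This changes the phases only on an interval of length less than $M\gamma$. To make the pulses positive, we add to all of them a large constant $C$. By simultaneous Diophantine approximation we can choose $C$ so that all the $e^{\ii C/\omega_k}$, $k\in S'$, are arbitrarily close to $1$.

\emph{Step 5: conclusion.} We now have a pulse phase $\Theta$ for which the defect of $a$ is arbitrarily small. The Lipschitz bound for $Y^\Theta$ does not depend on $\Theta$. Hence, by Lemma \ref{gron}, the solution of $\dot u=Y^\Theta(\tau,u)$ with $u(0)=a(0)$ is arbitrarily close to $a$. So we can arrange that the family $A$ given by \eqref{subs} satisfies $|A(iT)-a^i|_2\le\delta/2$. Apply Lemma \ref{kick} and then Proposition \ref{aux}. They add arbitrarily small errors, and auxiliary waves with $|B|_2\le\bar\rho^{1/2}\le\delta/3$.
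\end{proof}

\section{Approximation results}\label{secapp}

From now on we write $t_i=iT/\eta$. We first return to the infinite lattice.

\begin{proposition}\label{inf}
Let $S_0$ be finite and separated, let $a^0,\dots,a^J\in\C^{S_0}$ have the same energy, and let $\delta>0$. There is $T_0$ such that for every $T\ge T_0$ there are $\eta_0,C>0$ with the following property. For $\eta\le\eta_0$, equation \eqref{KG} has a solution on $\Z^d\times[0,t_J]$ such that $|z_j(t)|\le C$ and
\[
\|z(t_i)-z[a^i]\|_\Lambda\le\delta,\qquad i=0,\dots,J,
\]
for every box $\Lambda$ whose sides are at least $C/\eta$.
\end{proposition}

\begin{proof}
For a fixed $A\in\cX$ we have
\begin{equation}\label{rms}
\|z[e^{-\ii\omega t}A]\|_\Lambda\le C_d|A|_2+o(1)
\end{equation}
as $\eta\to0$ and $\eta L\to\infty$, where $L$ is the shortest side of $\Lambda$. This is uniform in $t$ and in the position of $\Lambda$. Indeed, by density we may assume that $A$ consists of finitely many trigonometric polynomials. The wave vectors $k+\eta n\nu$ in \eqref{zA} are then at mutual distance at least $\eta$, and the cross terms have averages $O(1/(\eta L))$.

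The tuples in $(\C^{S_0})^{J+1}$ with the same actions as $(a^i)$ form a compact set. Take a fine finite net in it. To each element of the net apply Proposition \ref{control}, with a small tolerance, and then Theorem \ref{av}. Given $\eta$, use the element $(\tilde a^i)$ closest to $(e^{\ii\omega t_i}a^i)$, and apply \eqref{rms} to $A(iT)-\tilde a^i$.
\end{proof}

To pass to the periodic lattice we use a relative energy estimate. Only one of the two solutions has to be bounded.

\begin{lemma}\label{speed}
Let $\eta\le1$, let $\Lambda\subset\Z^d_N$ be a box, and let $d_j$ be the graph distance from $j$ to $\Z^d\setminus\Lambda$. Let $z$ be an orbit on $\Sigma_{N,\epsilon}$, and let $z'$ solve \eqref{KG} on $\Z^d\times[0,t_*]$ with $|z'_j(t)|\le R$. If $z_j(0)=z'_j(0)$ whenever $d_j\ge2$, then
\[
\sum_{j\in\Lambda}e^{d_j}|z_j(t)-z'_j(t)|^2\le Ke^{Kt}N_d,\qquad 0\le t\le t_*,
\]
where $K=K(R,d,\ell)\ge1$.
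\end{lemma}

\begin{proof}
Let $W(x)=\frac{1+2d}2x^2+\frac{\eta}{2\ell+2}x^{2\ell+2}$ and $w=q-q'$. Put
\[
r_j=\tfrac12\dot w_j^2+W(q_j)-W(q'_j)-W'(q'_j)w_j .
\]
Taylor's formula gives $r_j\ge\frac12(\dot w_j^2+w_j^2)+c\,\eta w_j^{2\ell+2}$, with $c=c(\ell)>0$. If $d_j\ge2$, then
\[
\dot r_j=\dot w_j\sum_{|j'-j|=1}w_{j'}+p'_j\big(W'(q_j)-W'(q'_j)-W''(q'_j)w_j\big).
\]
The last term is at most $C\eta(w_j^2+|w_j|^{2\ell+1})\le C'r_j$. Hence $\dot r_j\le C\sum_{|j'-j|\le1}r_{j'}$. By conservation of energy, the sum of $r_j$ over the sites with $d_j=1$ is at most $CN_d$. Thus $F=\sum_{d_j\ge2}e^{d_j}r_j$ satisfies $F(0)=0$ and $\dot F\le C(F+N_d)$, and the estimate follows.
\end{proof}

\section{Statement and Proof of the Main Result}\label{secmain}

Recall that $d\ge1$, $\ell\ge2$, $\beta>0$ and $t_i=iT/(\beta\epsilon^\ell)$.

\begin{theorem}\label{main}
Let $\mu_0,\dots,\mu_J\in\cM$ and $\delta>0$. There is $T_0$ such that for every $T\ge T_0$ there are $\epsilon_0,C>0$ with the following property. For all $0<\epsilon\le\epsilon_0$ and all $N\ge C\epsilon^{-\ell}$, there is an orbit $z$ on $\Sigma_{N,\epsilon}$ such that
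\[
D(\mu_{z(t_i)},\mu_i)\le\delta,\qquad i=0,\dots,J.
\]
In particular, for every $\delta>0$ there are $\epsilon_0,C>0$ such that, in the same range of $\epsilon$ and $N$, the set $\{\mu_{z(t)}:0\le t\le C\epsilon^{-\ell}\}$ is $\delta$-dense in $\cM$ for some orbit $z$ on $\Sigma_{N,\epsilon}$.
\end{theorem}

The next two theorems hold with the same quantifiers on $T$, $\epsilon$ and $N$. Consider the travelling wave and the standing wave
\[
z^{\rm tr}_j=\sqrt2\,\Big(\cos\big(\pi h\textstyle\sum_rj_r\big),\ \sin\big(\pi h\sum_rj_r\big)\Big),\qquad
z^{\rm st}_j=\Big(2^{(d+1)/2}\textstyle\prod_r\sin(\pi hj_r),\ 0\Big).
\]
The second one is a single-mode datum with odd symmetry, as in \cite{Pas}.

\begin{theorem}\label{cascade}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] Given $\mu_1,\dots,\mu_J\in\cM$, there is an orbit on $\Sigma_{N,\epsilon}$ with $\|z(0)-z^{\rm tr}\|_N\le\delta$ and $D(\mu_{z(t_i)},\mu_i)\le\delta$ for $1\le i\le J$.
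\item[(b)] Given even probability measures $\cE_1,\dots,\cE_J$ on $\T^d$, there is an orbit on $\Sigma_{N,\epsilon}$ with $\|z(0)-z^{\rm st}\|_N\le\delta$ and $\|\cE_{z(t_i)}-\cE_i\|_*\le\delta$ for $1\le i\le J$.
\end{enumerate}
\end{theorem}

In (a) one may take the Gibbs state of Remark \ref{gibbs}. In (b), Lebesgue measure gives equipartition among packets of modes, and the point mass at $(\pi,\dots,\pi)$ gives a nearly complete cascade to the highest frequencies. Both theorems follow from a statement in the energy norm.

\begin{theorem}\label{strong}
Let $S_0$ be finite and separated, and let $a^0,\dots,a^J:[-1,1]^d\to\C^{S_0}$ be continuous. Assume that the function $y\mapsto\mathsf e(a^i(y))$ does not depend on $i$ and has mean value one. Put $z^i_j=z[a^i(hj)]_j$ for $j\in\Z^d_N$, and let $\delta>0$. Then there is an orbit on $\Sigma_{N,\epsilon}$ such that
\[
\|z(t_i)-z^i\|_N\le\delta,\qquad i=0,\dots,J.
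\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $0<\delta_2\ll\delta_1\ll\delta^2$. Divide $[-1,1]^d$ into $M^d$ equal cubes, on each of which the $a^i$ vary by at most $\delta_2$. This divides $\Z^d_N$ into boxes $\Lambda$. For each cube, with centre $y$, apply Proposition \ref{inf} with tolerance $\delta_2$ to the vectors $(1-\delta_1)a^i(y)$. Let $T_0$ be the largest of the resulting thresholds, and fix $T\ge T_0$. Let $z'(t)$ be the configuration on $\Z^d_N$ which agrees on each box with the corresponding solution. It is bounded uniformly in $\eta$ and $N$. If $\eta$ is small and $\eta N$ is large, then
\begin{equation}\label{patch}
\|z'(t_i)-(1-\delta_1)z^i\|_N=O(\delta_2).
\end{equation}

The mean harmonic energy of $z^i$ tends to $1$ as $N\to\infty$, and the mean anharmonic energy of $z'$ is $O(\eta)$. Hence the total energy of $z'(0)$ is less than $N_d$. Increase $|p_j|$ at the boundary sites of the boxes until the energy equals $N_d$, and let $z$ be the orbit with this initial datum.

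Let $\mathcal G$ be the set of sites with $d_j\ge2Kt_J$ in their box. By Lemma \ref{speed},
\begin{equation}\label{good}
\frac1{N_d}\sum_{j\in\mathcal G}|z_j(t_i)-z'_j(t_i)|^2\le M^dKe^{-Kt_J},
\end{equation}
which tends to zero with $\eta$. The complement of $\mathcal G$, together with its neighbours, has density $O(1/(\eta N))$. So its contribution to the energy of $z'$ is as small as we wish. By \eqref{patch} and \eqref{good}, we get $\sum_{j\in\mathcal G}\mathsf e_j(z(t_i))\ge(1-3\delta_1)N_d$. Conservation of energy then gives $\sum_{j\notin\mathcal G}|z_j(t_i)|^2\le6\delta_1N_d$. Altogether, $\|z(t_i)-z^i\|_N=O(\delta_1^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cascade}]
Call $\alpha\in\R$ \emph{admissible} if $n\mapsto\nabla\omega(\alpha n)$ is injective on $\Z^d$. For $n\ne n'$, the function $\nabla\omega(\alpha n)-\nabla\omega(\alpha n')$ is analytic in $\alpha$ and has derivative $n-n'$ at $0$. So all but countably many $\alpha$ are admissible. For such an $\alpha$, the number $\alpha/\pi$ is irrational, and $\alpha\Z^d$ is a dense separated subset of $\T^d$ which contains $0$.

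We first approximate the $\mu_i$ by periodic configurations. Fill $M^d$ adjacent cubes of side $L$ with independent samples of $\mu_i$, and extend with period $P=ML$. Let first $L$ and then $M$ be large. By the law of large numbers, some realization has macrostate close to $\mu_i$ and mean harmonic energy at most $1+o(1)$. Multiply it by a factor close to $1$, and increase $|p_j|$ at one site per period, so that the mean harmonic energy is exactly $1$. The same $P$ can be used for all $i$.

Let $F:\T^d\to\R^2$ be the step function which takes the values of this configuration on the cubes of side $2\pi/P$. The macrostate of the configuration is the law of $(F(y+\alpha j))_{j\in\Z^d}$, where $\alpha=2\pi/P$ and $y$ is uniform in $\T^d$. This law and its energy depend continuously on $(F,\alpha)\in L^2\times\R$. We may therefore replace $\alpha$ by a nearby admissible number, the same for all $i$, and $F$ by a trigonometric polynomial normalized to have energy $1$. Then $(F(\alpha j))_j=z[a^i]$ with $a^i\in\C^{S_0}$ and $\mathsf e(a^i)=1$, where $S_0\subset\alpha\Z^d$ is finite and contains $0$. By Weyl's equidistribution theorem, the macrostate of the restriction of $z[a^i]$ to $\Z^d_N$ is within $\delta/2$ of $\mu_i$ for all large $N$.

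Theorem \ref{strong} with these constant profiles, together with \eqref{comp}, proves the first part of Theorem \ref{main}. For the second part, let the $\mu_i$ form a finite net of the compact space $\cM$. To obtain Theorem \ref{cascade}(a), take instead $a^0(y)=2^{-1/2}e^{\ii\pi\sum_ry_r}\one_0$, so that $z^0=z^{\rm tr}$.

For (b), choose a finite set $S_0\subset\alpha\Z^d$ containing $0$, and $a^i\in\C^{S_0}$ of energy one, such that the measure with masses $2\omega_k^2|a^i_k|^2$ is close to $\cE_i$. Let $g(y)=2^{d/2}\prod_r\sin(\pi y_r)$. Apply Theorem \ref{strong} to the profiles $2^{-1/2}g\one_0$ and $ga^1,\dots,ga^J$. Then $z^0=z^{\rm st}$. As $N\to\infty$, the Fourier transform of $g(hj)e^{\ii k\cdot j}$ concentrates at $k$. Hence $\cE_{z^i}$ converges to the even part of the chosen measure, which is again close to $\cE_i$. We conclude by \eqref{comp}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{net}}\label{appA}

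In this appendix the velocity of $k$ means $\nabla\omega(k)$. By analyticity, the points of a given velocity form a closed nowhere dense subset of $\T^d$. Likewise, the pairs of equal velocity form a closed nowhere dense subset of $\T^d\times\T^d$. For any signs, the map
\begin{equation}\label{subm}
(a,b)\longmapsto(\sigma a+\sigma'b,\ \sigma\omega_a+\sigma'\omega_b)
\end{equation}
is a submersion at every pair with distinct velocities.

Call a resonant sextuple $(k_r,\sigma_r)_{r=1}^6$ \emph{regular} if, after the removal of any two entries, the remaining four do not all have the same velocity. This is an open condition. By \eqref{subm}, the resonant sextuples near a regular one form a manifold, and its projection to any two entries is a submersion. So a regular sextuple can be perturbed within this manifold until its six velocities are distinct and avoid a given finite set.

\emph{Step 1: collisional invariants.} We show that a Lipschitz function $f$ with $\sum\sigma_rf(k_r)=0$ on all regular sextuples is a multiple of $\omega$.

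Let $k_1,k_2,k_3$ be points of differentiability of $f$ with distinct velocities. The trivial resonance $(k_1,k_2,k_3)\to(k_1,k_2,k_3)$ is regular. Hence, near $(k_1,k_2,k_3)$, the function $\sum f(k_r')$ is constant on the level set of the submersion $(\sum k'_r,\sum\omega(k'_r))$. It follows that $\nabla f(k_r)=u+b\nabla\omega(k_r)$ for $r=1,2,3$, with some $u\in\R^d$ and $b\in\R$. The points $k_1,k_2$ already determine $u$ and $b$. Varying $k_3$, we get $\nabla f=u+b\nabla\omega$ almost everywhere. Integration over $\T^d$ gives $u=0$, so $f=b\omega+b'$.

Now let $\kappa=(2\pi/3)e_1$, so that $\omega_\kappa=2$. Then $(0,0,0,0)\to(\kappa,-\kappa)$ is a resonance, and $\pm\kappa$ have distinct velocities. Move the four zeros to nearby points with distinct velocities, and restore the resonance by moving $\pm\kappa$. The result is a regular sextuple with $\sum\sigma_r=2$. Therefore $b'=0$.

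\emph{Step 2: approximation in the weak norm.} Regard the elements of $\cF$ as measures. Every linear functional on $\cF$ which is continuous for $\|\cdot\|_*$ is given by a Lipschitz function. By Step 1 and the Hahn-Banach theorem, for any $\delta'>0$ there is a finite combination $R'$ of regular reactions with $\|w-R'\|_*<\delta'$. Perturbing these reactions one after the other, we may assume that their points, together with $S_0$, form a separated set $S_1$.

A function on $S_1$ with $|f|\le1$ and $\operatorname{Lip}f\le1$ extends to $\T^d$ with the same bounds. The bipolar theorem in $\R^{S_1}$ thus gives a decomposition
\begin{equation}\label{dip}
w-R'=w_0+\sum_{x\ne y\in S_1}c_{xy}(\one_x-\one_y),\qquad
|w_0|_1+\sum|c_{xy}|\operatorname{dist}(x,y)\le\delta'.
\end{equation}

\emph{Step 3: removal of the dipoles.} Fix a small ball $U$ around $0$ on which $\nabla\omega$ is injective, and let $\Psi(a,b)=(a+b,\omega_a+\omega_b)$. By \eqref{subm}, $\Psi(U\times U)$ contains a ball of $\R^{d+1}$ with centre $\xi_0$ and radius $2r_0$, where $r_0$ depends only on $d$. Let $Z$ be the finite set of points of $U$ which have the velocity of a point of $S_1$. The set $\Psi(Z\times U)$ has measure zero in $\R^{d+1}$.

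For $x\ne y$ in $S_1$, put $\zeta=(x-y,\omega_x-\omega_y)$, using a shortest representative of $x-y$. Then $|\zeta|\le2\operatorname{dist}(x,y)$. Suppose first that $M=\lfloor r_0/|\zeta|\rfloor\ge1$. Choose $\xi$ with $|\xi-\xi_0|<r_0$ such that none of the points $\xi+m\zeta$, $0\le m\le M$, lies in $\Psi(Z\times U)$. Write $\xi+m\zeta=\Psi(a_m,b_m)$, with $a_m,b_m\in U\setminus Z$. Each
\[
n_m=\one_x+\one_{a_m}+\one_{b_m}-\one_y-\one_{a_{m+1}}-\one_{b_{m+1}}
\]
is a reaction. The average $R_{xy}=M^{-1}\sum_{m=0}^{M-1}n_m$ telescopes, and so
\[
|\one_x-\one_y-R_{xy}|_1\le\frac4M\le\frac{16}{r_0}\operatorname{dist}(x,y).
\]
If $M=0$, the final bound holds with $R_{xy}=0$.

By \eqref{dip}, the combination $R=R'+\sum c_{xy}R_{xy}$ satisfies $|w-R|_1\le(1+16/r_0)\delta'$. All its reactions are supported in a finite subset of $S_1\cup(U\setminus Z)$, which is separated. \qed

\section{Proof of Lemma \ref{kick}}\label{appB}

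\emph{Step 1: a focusing profile.} For $0<\gamma<1$, let $K\ge0$ be a smooth function on $\T$ of mean one, supported in $[-\gamma,\gamma]$ and bounded by $C/\gamma$. Put
\[
R(s,\xi)=\frac12\int_{-1}^1K(\xi-ws)\di w ,
\]
and denote the mean in $\xi$ by $\langle\cdot\rangle$. Then $\langle R\rangle=1$, and $R(s,\cdot)$ is supported in $|\xi|\le|s|+\gamma$. Since $K-1$ has a uniformly bounded primitive, we also have $|R-1|\le C/(|s|+\gamma)$. These facts and H\"older's inequality show that $\langle R^r\rangle$ is comparable to $(|s|+\gamma)^{1-r}$ for $|s|\le1$ and $r\ge1$.

Let $M$ be the number of pulses. Fix $L$ so large that the functions $g_m=(2\phi_m/(b_\ell L))^{1/\ell}$ are less than $\varrho/M$. Define $\lambda=\lambda(\gamma)$ by
\[
\lambda\int_{-1}^1\langle R^\ell\rangle\di s=L .
\]
Because $\ell\ge2$, the integral diverges as $\gamma\to0$. We obtain
\begin{equation}\label{lam}
\lambda\to0,\qquad\lambda\int_{-1}^1\sup_\xi R^{\ell-1}\di s\le C,\qquad\lambda\int_{-1}^1\langle R^r\rangle\di s\to0\quad(r<\ell).
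\end{equation}

\emph{Step 2: the background.} Choose $c\in\mathcal V$ outside the countable set $v(\Gamma)$. For an integer $n$, let $f_m(x)=\varrho/M+g_m(x)(K(nx)-1)$, which is positive, and let
\[
\rho(\tau,x)=\sum_m\frac12\int_{-1}^1f_m\Big(x-\Big(c+\frac w{n\lambda}\Big)(\tau-\tau_m)\Big)\di w .
\]
For large $n$ this is a background. Put $x_m=x-c(\tau-\tau_m)$. As $n\to\infty$ with $\gamma$ fixed, we have $\bar\rho\to\varrho$ and, uniformly,
\begin{equation}\label{rho}
\rho=\varrho+\sum_mg_m(x_m)\Big(R\Big(\frac{\tau-\tau_m}\lambda,nx_m\Big)-1\Big)+o(1).
\end{equation}
Along a characteristic $x=y+v_k\tau$ with $k\in\Gamma$, the variable $nx_m$ rotates with speed $n(v_k-c)\ne0$. So in time integrals along it, a power of $R$ multiplied by a power of $g_m$ may be replaced by its mean in $\xi$. The error tends to zero as $n\to\infty$, uniformly in $y$. We let $\gamma\to0$ along a sequence. By a diagonal argument we choose $n=n(\gamma)$ so that these errors tend to zero for each $k\in\Gamma$, together with $\bar\rho-\varrho$ and the error in \eqref{rho}.

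For small $\gamma$ the windows $|\tau-\tau_m|\le\lambda$ are disjoint. Outside them,
\[
|\rho-\varrho|\le C\sum_m\frac{\lambda}{|\tau-\tau_m|}+o(1),
\]
which is bounded and has integral $o(1)$. In the $m$-th window $\rho=g_mR+O(1)$, and hence $\rho^\ell=g_m^\ell R^\ell+O(1+R^{\ell-1})$. By \eqref{lam} and the definitions of $\lambda$ and $g_m$, for each $k\in\Gamma$ we get
\begin{gather}
\int_0^{T_*}\sup_x\rho^{\ell-1}\di\tau\le C,\label{Ba}\\
\sup_y\int_0^{T_*}|\rho^r-\varrho^r|(\tau,y+v_k\tau)\di\tau\to0\qquad(r<\ell),\label{Bb}\\
\Theta^\rho_k(\tau,y):=\frac{b_\ell}{2\omega_k}\int_0^\tau(\rho^\ell-\varrho^\ell)(s,y+v_ks)\di s\to\Theta_k(\tau,y).\label{Bc}
\end{gather}
The last limit is uniform in $y$ for every $\tau\notin\{\tau_m\}$.

\emph{Step 3: convergence.} The term $r=\ell$ of \eqref{red} is linear and diagonal. So the substitution \eqref{subs} with the phases $\Theta^\rho$ turns \eqref{red} into $\dot u=F(\tau,u)$, where $F$ is obtained from $Y^{\Theta^\rho}$ by replacing $\varrho^r$ with $\rho^r(\tau,y+v_k\tau)$ for $r<\ell$ only. On a given ball, the Lipschitz constant of $F$ is at most $C(1+\sup_x\rho^{\ell-1})$. Its time integral is bounded by \eqref{Ba}.

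Evaluate $F-Y^\Theta$ on the given solution $u$. By \eqref{Bb} and \eqref{Bc}, the time integral of each monomial tends to zero, uniformly in $y$ and in the upper limit. By \eqref{Ba}, these integrals have a summable majorant. Thus the defect of $u$ in $F$ tends to zero. By Lemma \ref{gron}, the integral curves of $F$ starting at $u(0)$ exist on $[0,T_*]$ and converge uniformly to $u$. Undoing the substitution and using \eqref{Bc} once more completes the proof. \qed

\end{document}
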